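\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF THAT JAMES SPACES OF COUNTABLY\\
INTERSECTED FAMILIES DO NOT CONTAIN $\ell^1(\N)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{ABSTRACT:} \emph{We give a short proof of Argyros' theorem that the
James space of a countably intersected family does not contain $\ell^1(\N)$.
The expansion of a square replaces the study of the dual ball, and one of the
four hypotheses turns out to be unnecessary. We also give a direct proof of
the principal application: a subspace of a W.C.G.\ space may fail to be
W.C.G.\ without containing $\ell^1(\N)$.}
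\end{quote}

\head{INTRODUCTION}
This note concerns the main theorem of Argyros' paper [A]: if $\cS$ is a
countably intersected family of sets, then the associated James space $J\cS$
does not contain $\ell^1(\N)$. For the segments of the dyadic tree this is due
to James [J]. Argyros used the general result to show that the heredity
problem for weakly compactly generated (W.C.G.) spaces, which Rosenthal [R]
had answered negatively, has a negative answer even in the absence of
$\ell^1(\N)$.

The proof in [A], the only one we know in this generality, first extracts from
a bounded sequence a subsequence that converges on every member of $\cS$. To
conclude that the subsequence is weakly Cauchy, it identifies the
$w^*$-closure of the $\ell^2$-combinations of disjoint members of $\cS$, shows
that this closure contains the extreme points of the dual ball, and applies
Rainwater's theorem. For the dyadic tree there are two more recent accounts.
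Ampatzoglou [Am] proves that the infinite $\ell^2$-combinations form a
$w^*$-compact norming set and applies the Riesz representation theorem to it.
Argyros, Gonz\'alez and Motakis [A-G-M] appeal instead to a theorem of Amemiya
and Ito [A-I], whose proof rests on Ramsey's theorem and an iteration.

Our point is that the $\ell^2$-combinations need not be considered at all. A
one-line inequality shows that a copy of the $\ell^1$ basis in $J\cS$, once
finitely many terms are removed, is still a copy of that basis in $C(\cS)$.
There it is ruled out by a counting argument with a single $\eps$. The only
outside results used are the theorems of Hahn--Banach and Riesz and Fatou's
lemma.

The ingredients have precedents. The principle that vectors which are small on
all segments add up like orthogonal vectors goes back to [J] and [A-I]. The
counting argument is a shortened form of [A, Lemma 2.8], and for the dyadic
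tree it is implicit in [L-S]. The closing use of a measure is the classical
one, as in [Am], except that the measure lives on $\cS$ itself.

The first section recalls the definition, and the second contains the whole
proof. The third treats the heredity problem. It gives a self-contained
counterexample and then handles the particular space of [A, Theorem 3.10].

\section{Countably intersected families and forests}

Subsets of a set $\Gamma$ are regarded as points of the compact space
$\{0,1\}^\Gamma$.

\head{1.1. Definition ([A]):}
A family $\cS$ of subsets of $\Gamma$ is \textbf{countably intersected} (C.I.)
when it has these four properties.
\begin{itemize}
\item[(a)] $\cS$ is closed in $\{0,1\}^\Gamma$, its members are countable, and
every singleton is a member.
\item[(b)] The difference of two members is a finite disjoint union of
members.
\item[(c)] One can assign to each $t\in\cS$ a member $s_t\supset t$ so that,
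for all $s,t_1,\dots,t_k\in\cS$, the set
$s\setminus(s_{t_1}\cup\dots\cup s_{t_k})$ is the union of a member of $\cS$
and a finite set.
\item[(d)] For each $s\in\cS$ there are only countably many sets $s\cap t$
with $t\in\cS$.
\end{itemize}

The following example is needed only in the third section.

\head{1.2. Example:}
By a \textbf{forest} we mean a partially ordered set in which the predecessors
of each node form a finite chain. A \textbf{segment} is an order-convex chain,
possibly empty or infinite, and a \textbf{branch} is a maximal chain.

The segments of a forest form a C.I.\ family. Indeed, every chain has order
type at most $\omega$, and the failure of a set to be a segment is witnessed
by at most three nodes. This gives (a). If $s,t$ are segments, then $s\cap t$
is an interval of $s$, which gives (b) and (d). For (c), let $s_t$ be the
downward closure of $t$; removing a downward closed set from a segment leaves
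a segment.

\section{James norms and $\ell^1(\N)$}

Let $\Phi$ be the space of finitely supported real functions on $\Gamma$, with
unit vectors $e_a$. For $\phi\in\Phi$ and any $A\subset\Gamma$ write
\[
\phi(A)=\sum_{a\in A}\phi(a),\qquad |\phi|_1=\sum_{a\in\Gamma}|\phi(a)|.
\]

\head{2.1. Definition:}
The \textbf{James space} $J\cS$ is the completion of $\Phi$ under the norm
\[
\|\phi\|=\sup\Big\{\Big(\sum_{i=1}^k\phi(s_i)^2\Big)^{1/2}:
s_1,\dots,s_k\in\cS\text{ pairwise disjoint}\Big\}.
\]

\head{2.2. Theorem ([A, Theorem 2.2]):}
\emph{If $\cS$ is a C.I.\ family, then no subspace of $J\cS$ is isomorphic to
$\ell^1(\N)$. This remains true without condition \textup{(b)}.}

\medskip
Fix $\cS$ satisfying (a), (c) and (d). Call a sequence $(x_n)$ in the unit
ball of a normed space an \textbf{$\ell^1$-sequence}, with constant
$\delta>0$, if $\|\sum a_nx_n\|\ge\delta\sum|a_n|$ for all finite sums.

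By (a), $\cS$ is a compact space. Each $\phi\in\Phi$ defines a continuous
function $\widehat\phi(s)=\phi(s)$ on it, and
$\|\widehat\phi\|_\infty\le\|\phi\|$. For pairwise disjoint sets $s_i$ we have
$\sum_i|\phi(s_i)|\le|\phi|_1$. Hence, on expanding
$\sum_i(\phi(s_i)+\psi(s_i))^2$, we get
\begin{equation}\label{square}
\|\phi+\psi\|^2\le\|\phi\|^2+\|\psi\|^2+2\,|\phi|_1\,\|\widehat\psi\|_\infty
\qquad(\phi,\psi\in\Phi).
\end{equation}

\head{2.3. Lemma:}
\emph{If $(\phi_n)\subset\Phi$ is an $\ell^1$-sequence in $J\cS$, then some
tail of $(\widehat\phi_n)$ is an $\ell^1$-sequence in $C(\cS)$.}

\head{Proof.}
Otherwise, for every $N$ there are finite sums $\psi=\sum_{n>N}a_n\phi_n$ with
$\sum|a_n|=1$ and $\|\widehat\psi\|_\infty$ arbitrarily small. Choose such
sums $\psi_1,\psi_2,\dots$ in turn, on pairwise disjoint sets of indices, with
\[
2\,|\psi_1+\dots+\psi_{k-1}|_1\,\|\widehat\psi_k\|_\infty\le1 .
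\]
Let $\delta$ be the constant of $(\phi_n)$. Since $\|\psi_k\|\le1$, induction
with \eqref{square} gives
\[
\delta^2k^2\le\|\psi_1+\dots+\psi_k\|^2\le2k,
\]
which is false for large $k$.\QED

\head{2.4. Lemma:}
\emph{Let $\eps>0$. Every sequence in $\Phi$ whose terms have norm at most $1$
has a subsequence $(\phi_n)$ such that}
\[
\limsup_n\phi_n(s)-\liminf_n\phi_n(s)\le2\eps\qquad\text{for all }s\in\cS .
\]

\head{Proof.}
Denote the given sequence by $(\phi_n)$. Consider pairwise disjoint
$t_1,\dots,t_k\in\cS$, with $k\ge0$, for which
\[
M=\{n:|\phi_n(t_i)|>\eps\text{ for }i=1,\dots,k\}
\]
is infinite. The definition of the norm forces $k\eps^2\le1$, so we may take
$k$ as large as possible. Put $U=s_{t_1}\cup\dots\cup s_{t_k}$.

By (c), each $s\in\cS$ is a disjoint union $s'\cup s''$, where $s'\in\cS$
misses $U$ and $s''$ is the union of $s\cap U$ and a finite set. (If $k=0$,
take $s'=s$.) Since $s'$ misses every $t_i$, the maximality of $k$ gives
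\[
\limsup_{n\in M}|\phi_n(s')|\le\eps .
\]
By (d) there are only countably many sets $s\cap U$, and the $\phi_n$ all
vanish outside one countable set. So, as $s$ ranges over $\cS$, only countably
many different sequences $(\phi_n(s''))_n$ occur. Each of them is bounded,
because $\phi_n(s'')=\phi_n(s)-\phi_n(s')$. By a diagonal argument they all
converge along one infinite subset of $M$, and this subset gives the required
subsequence.\QED

\head{Proof of Theorem 2.2.}
Suppose that $J\cS$ contains an $\ell^1$-sequence, with constant $\delta$.
Moving each term by at most $\delta/2$, we obtain an $\ell^1$-sequence
$(\phi_n)$ in $\Phi$. By Lemma 2.3 we may assume that $(\widehat\phi_n)$ is an
$\ell^1$-sequence in $C(\cS)$, with some constant $c>0$. Pass to the
subsequence given by Lemma 2.4 for $\eps=c/2$.

The assignment $\widehat\phi_n\mapsto(-1)^nc$ defines a linear functional of
norm at most $1$ on the span of the $\widehat\phi_n$. By the Hahn--Banach and
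Riesz theorems it is integration against a signed measure $\mu$ on $\cS$ with
$\|\mu\|\le1$. The functions $|\widehat\phi_{n+1}-\widehat\phi_n|$ are bounded
by $2$, so Fatou's lemma gives
\[
2c\le\limsup_n\int|\widehat\phi_{n+1}-\widehat\phi_n|\,d|\mu|
\le\int\limsup_n|\widehat\phi_{n+1}-\widehat\phi_n|\,d|\mu|\le2\eps=c,
\]
a contradiction.\QED

\head{2.5. Remark:}
Inequality \eqref{square} and Lemma 2.3 take the place of Lemmas 2.3 and 2.4
and Corollaries 2.5 and 2.7 of [A]. Condition (b) and Lemma 1.3 of [A]
disappear because $s''$ is never split into members of $\cS$. The description
of the extreme points has a second use in [A], in proving weak
$\mathcal K$-analyticity, and we do not treat that result.

\section{Subspaces which are not W.C.G.}

Recall that a Banach space is W.C.G.\ if it is the closed linear span of a
weakly compact set.

\head{3.1. Theorem:}
\emph{There is a W.C.G.\ space which does not contain $\ell^1(\N)$ and has a
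closed subspace that is not W.C.G.}

\medskip
In [A] only the subspace is shown not to contain $\ell^1(\N)$. The statement
above is due to Argyros and Mercourakis [A-M], as is the plan of taking a
diagonal subspace of a sum of James tree spaces. Our trees are a simplified
version of Reznichenko's, which are presented in [A].

For a forest $T$, let $JT$ be the James space of its segments. By Example 1.2
and Theorem 2.2, it does not contain $\ell^1(\N)$. We note two more facts.

First, $JT$ is W.C.G. A segment meets an antichain at most once, so the
vectors $e_a$ indexed by an antichain are isometrically equivalent to an
orthonormal system. The nodes with a given number $|a|$ of strict predecessors
form an antichain. Therefore each weak neighbourhood of $0$ contains all but
finitely many of the vectors $e_a/(|a|+1)$, and together with $0$ these form a
weakly compact set.

Second, for $x\in JT$ and a segment $s$, the number $x(s)$ is defined by
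continuity; we write $x(a)$ for $x(\{a\})$. Since $x$ is the limit of a
sequence in $\Phi$, there is a countable set $E_x\subset T$ such that $x(s)=0$
whenever $s$ misses $E_x$.

A \textbf{wide tree} is a forest with a least node, the root, in which every
node has uncountably many immediate successors. The \textbf{cone} at $a$ is
the set $\{\gamma:\gamma\ge a\}$. The next lemma is proved by the usual Cantor
scheme from the theory of fragmentability (cf.\ [N]).

\head{3.2. Lemma:}
\emph{Let $T$ be a wide tree, $W\subset JT$ weakly compact and $\eps>0$. There
is a node $a$ such that $|w(\gamma)|\le\eps$ for all $w\in W$ and all
immediate successors $\gamma$ of $a$.}

\head{Proof.}
Suppose that for each $a$ there are an immediate successor $\gamma_a$ and
$w_a\in W$ with $|w_a(\gamma_a)|>\eps$. Cones at different immediate
successors of a node are disjoint. So we can choose an immediate successor
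$a^0$ of $a$ and an immediate successor $a^1$ of $\gamma_a$ whose cones miss
$E_{w_a}$. For any branches $b^0\ni a^0$ and $b^1\ni a^1$ we then have
\[
|w_a(b^1)-w_a(b^0)|=|w_a(\gamma_a)|>\eps .
\]
Start at the root and apply the operations $a\mapsto a^0$ and $a\mapsto a^1$
repeatedly. The nodes so reached form a countable set $D$, and each
$\sigma\in\{0,1\}^{\N}$ determines a branch $b_\sigma$. If $\sigma\ne\tau$,
then $|w_a(b_\sigma)-w_a(b_\tau)|>\eps$ for some $a\in D$.

The weak closure $L$ of $\{w_a:a\in D\}$ is a weakly compact subset of a
separable Banach space. Hence $L$ is metrizable and $C(L)$ is separable. But
the functions $w\mapsto w(b_\sigma)$ are uncountably many elements of $C(L)$
at mutual distances greater than $\eps$, a contradiction.\QED

\head{Proof of Theorem 3.1.}
Let $\Gamma_0=\{0\}$. For $0<\xi<\omega_1$ let $\Gamma_\xi$ be the set of all
infinite sequences in $\bigcup_{\eta<\xi}\Gamma_\eta$. Then
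$\Gamma=\bigcup_{\xi<\omega_1}\Gamma_\xi$ satisfies
$\Gamma=\{0\}\cup\Gamma^{\N}$.

For $n\ge1$, declare each $\gamma\ne0$ to be an immediate successor of its
$n$-th term. That term first appears at an earlier stage than $\gamma$, so
repeatedly taking $n$-th terms leads to $0$ in finitely many steps. We thus
obtain a wide tree $T_n$ on $\Gamma$. Let $T$ be the disjoint union of the
$T_n$, a forest on $\Gamma\times\N$. We know that $JT$ is W.C.G.\ and does not
contain $\ell^1(\N)$. Consider its closed subspace
\[
Y=\{x\in JT: x(\gamma,1)=n\,x(\gamma,n)\text{ for all }\gamma\in\Gamma,\ n\ge1\}.
\]
It contains the vectors $y_\gamma=\sum_n\frac1n e_{(\gamma,n)}$; the series
converges because $\{\gamma\}\times\N$ is an antichain.

Let $W\subset Y$ be weakly compact. For each $n$, apply Lemma 3.2 with
$\eps=1/n^2$ to the image of $W$ under the contractive restriction map
$JT\to JT_n$, and let $a_n$ be the node obtained. The sequence
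$\gamma=(a_n)_n$ belongs to $\Gamma$ and is an immediate successor of $a_n$ in
$T_n$ for every $n$. So each $w\in W$ satisfies
\[
|w(\gamma,1)|=n\,|w(\gamma,n)|\le1/n\qquad\text{for all }n .
\]
Thus the functional $x\mapsto x(\gamma,1)$ vanishes on $W$, while it equals
$1$ at $y_\gamma$. Hence $W$ does not generate $Y$.\QED

The same arguments apply to the particular counterexample of [A].

\head{3.3. Definition:}
Let $\mathcal A_1,\mathcal A_2,\dots$ be wide trees with distinct roots, whose
nodes lie in a set $\Gamma$, and assume the following.
\begin{itemize}
\item[$(*)$] If $I\subset\N$ is infinite and the initial segments ending at
nodes $a_n\in\mathcal A_n$, $n\in I$, are pairwise disjoint, then some
$\gamma$ is an immediate successor of $a_n$ in $\mathcal A_n$ for every
$n\in I$.
\end{itemize}
Let $F_n$ be the forest consisting of $\mathcal A_n$ and, as isolated nodes,
the other points of $\Gamma$. Put
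\[
K=\{\tfrac1n\chi_s: n\ge1,\ s\text{ a segment of }F_n\},\qquad
\widehat\phi(g)=\sum_a\phi(a)g(a)\quad(g\in K).
\]
Let $X$ be the completion of $\Phi$ under the norm
$\sup(\sum_i\widehat\phi(g_i)^2)^{1/2}$, where the supremum is over finite
families of disjointly supported $g_i\in K$.

These assumptions are among the defining properties of Reznichenko's trees.
For those trees $X$ is the space $J$-$RE$ of [A]. (There the extra singletons
are added only for $n=1$, which gives the same norm.)

\head{3.4. Theorem ([A, Theorem 3.10]):}
\emph{The space $X$ does not contain $\ell^1(\N)$, embeds in a W.C.G.\ space,
and is not W.C.G.}

\head{Proof.}
(a) The set $K\subset[0,1]^\Gamma$ is compact, since it contains $0$ and is
the union of a sequence of compact sets tending uniformly to $0$. Disjointly
supported $g_i\in K$ satisfy $\sum_i|\widehat\phi(g_i)|\le|\phi|_1$, so
\eqref{square} and Lemma 2.3 hold for $X$ and $C(K)$ with the same proofs.
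Also $\|\phi/m\|_{JF_m}\le\|\phi\|_X$. Given $(\phi_n)\subset\Phi$ in the unit
ball of $X$, apply Lemma 2.4 to $(\phi_n/m)_n$ in $JF_m$ for $m=1,2,\dots$ in
turn, and take a diagonal subsequence. Along it,
$\limsup\widehat\phi_n-\liminf\widehat\phi_n\le2\eps$ at every point of $K$.
The proof of Theorem 2.2 now applies with $K$ in place of $\cS$.

(b) Let $F$ be the disjoint union of the $F_n$, a forest on $\Gamma\times\N$.
On $JF$ define the smaller norm
\[
\|x\|'=\sup\Big(\sum_i x(s_i\times\{n_i\})^2\Big)^{1/2},
\]
where $s_i$ is a segment of $F_{n_i}$ and the $s_i$ are pairwise disjoint in
$\Gamma$. The completion of $(JF,\|\cdot\|')$ is W.C.G., because it contains a
dense continuous linear image of $JF$. The linear map
$e_\gamma\mapsto\sum_n\frac1ne_{(\gamma,n)}$ sends $\phi\in\Phi$ to a vector
$x$ with $x(s\times\{n\})=\phi(s)/n$. It therefore embeds $X$ isometrically in
this completion.

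(c) Let $W\subset X$ be weakly compact. We choose, one at a time, infinitely
many indices $n$ and nodes $a_n\in\mathcal A_n$ with pairwise disjoint initial
segments. Let $G$ be the finite union of the segments chosen so far. Take a
new index $n$ for which the root of $\mathcal A_n$ is not in $G$, and an
immediate successor of that root whose cone $C$ misses $G$. The restriction
map $X\to JC$ has norm at most $n$. So Lemma 3.2 gives $a_n\in C$ such that
$|w(\gamma)|\le1/n$ for all $w\in W$ and all immediate successors $\gamma$ of
$a_n$. The initial segment ending at $a_n$ misses $G$, as required.

For the point $\gamma$ supplied by $(*)$ we get $w(\gamma)=0$ for all
$w\in W$. Hence $e_\gamma$ is not in the closed linear span of $W$.\QED

\begin{center}\textbf{REFERENCES}\end{center}
\small
\begin{description}
\item[{[A-I]}] \textsc{I. Amemiya} and \textsc{T. Ito}, \emph{Weakly null
sequences in James spaces on trees}, Kodai Math. J. 4 (1981) 418--425.
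\item[{[Am]}] \textsc{I. Ampatzoglou}, \emph{On the non-embedding of $\ell_1$
in the James Tree Space}, arXiv:1812.07825 (2018).
\item[{[A]}] \textsc{S. A. Argyros}, \emph{Weakly Lindel\"of determined Banach
spaces not containing $\ell^1(\N)$}, arXiv:math/9210210 (1992).
\item[{[A-G-M]}] \textsc{S. A. Argyros, M. Gonz\'alez} and
\textsc{P. Motakis}, \emph{Embedding $\ell_2$ and $J$ into subspaces of $JT$
and $JT^*$}, arXiv:2603.17886 (2026).
\item[{[A-M]}] \textsc{S. A. Argyros} and \textsc{S. Mercourakis},
\emph{Examples concerning heredity problems of WCG Banach spaces}, Proc. Amer.
Math. Soc. 133 (2005) 773--785.
\item[{[J]}] \textsc{R. C. James}, \emph{A separable somewhat reflexive Banach
space with nonseparable dual}, Bull. Amer. Math. Soc. 80 (1974) 738--743.
\item[{[L-S]}] \textsc{J. Lindenstrauss} and \textsc{C. Stegall},
\emph{Examples of separable spaces which do not contain $\ell_1$ and whose
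duals are non-separable}, Studia Math. 54 (1975) 81--105.
\item[{[N]}] \textsc{I. Namioka}, \emph{Radon--Nikod\'ym compact spaces and
fragmentability}, Mathematika 34 (1987) 258--281.
\item[{[R]}] \textsc{H. P. Rosenthal}, \emph{The heredity problem for weakly
compactly generated Banach spaces}, Compositio Math. 28 (1974) 83--111.
\end{description}

\end{document}
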